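\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Acal}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\Exp}{\operatorname{Exp}}
\title{Percolative MDLA: critical explosion in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Percolative MDLA is an aggregate on $\Z^d$ that absorbs whole occupied
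components of a Poisson field of random walks. Procaccia, Wang and Zhang
proved that at the critical density the planar process explodes through an
accumulation of finite updates, and conjectured the same for $d\ge3$. We
prove this conjecture. We also show, for every $d\ge2$, that explosion occurs
by time $t\le1$ with probability at least $ct$. The proof of explosion uses no
crossing estimates or critical exponents. The recent theorem $\theta(p_c)=0$
is needed only to see that each update is finite. For an interval of
subcritical densities in every dimension, we show that the aggregate comes
within polylogarithmic distance of every point of a linearly growing ball.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we prove that Percolative MDLA (PMDLA) explodes almost surely
at its critical density in every dimension $d\ge2$. The model was introduced
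by Procaccia, Wang and Zhang \cite{PWZ}. An aggregate grows in a Poisson field
of random walks of density $\lambda$, and a particle arriving at its boundary
is absorbed together with its component of occupied sites.

In classical multi-particle DLA, one site is added at a time. In one
dimension its growth is diffusive for $\lambda<1$ \cite{KS}, linear for
$\lambda>1$ \cite{Sly}, and of order $t^{2/3}$ for $\lambda=1$ \cite{ENS}. In
higher dimensions linear growth is known at high density \cite{Sly}; see
\cite{SS} for a version with exclusion.

For PMDLA, put $\lambda_c(d)=-\log(1-p_c)$, where $p_c$ is the site
percolation threshold of $\Z^d$. By \cite[Corollary 5]{PWZ}, there is no
explosion below $\lambda_c(d)$, and an infinite component is absorbed in
finite time above it. The critical case is settled in \cite[Theorem 4]{PWZ}
for $d=2$, using open and closed circuits in annuli. Its extension to $d\ge3$
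is the first open problem of that paper.

\subsection{Model and notation}

Write $|x|$ for the Euclidean norm, $x\sim y$ for nearest neighbors,
$\partial^oF$ for the outer vertex boundary of $F$, and
$\Lambda_n=[-n,n]^d\cap\Z^d$. The initial particle counts are independent
$\Pois(\lambda)$ variables. Particles move independently, crossing each
oriented edge at rate $1/2$. This differs from the rate-one clock of
\cite{PWZ} by a linear time change.

The aggregate $\Ecal_0$ consists of the origin and the occupied components
adjacent to it. When a free particle enters $\partial^o\Ecal_{t-}$, the
component of its new site in the set occupied by free particles is added to
the aggregate. We call this an \emph{update}. Particles on the aggregate cease
to be free. Let $T_I$ be the first time an infinite component is added. The
\emph{explosion time} $T$ is the smaller of $T_I$ and the time at which
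updates accumulate. Put
\[
 K_t=\Ecal_t\cup\partial^o\Ecal_t,\qquad
 \delta_t(x)=\min_{y\in\Ecal_t}|x-y|,\qquad
 \tau_N=\inf\{t:K_t\not\subset\Lambda_N\},
\]
with the convention $\Ecal_t=\Z^d$ for $t\ge T$. Then $\tau_N\uparrow T$, and
at most $|\Lambda_N|$ updates occur up to time $\tau_N$.

\subsection{Main results}

The first theorem gives explosion at criticality. Its first assertion is new
for $d\ge3$, and its second is new in every dimension.

\begin{theorem}\label{thm:critical}
Let $d\ge2$ and $\lambda=\lambda_c(d)$. Then $T<\infty$ almost surely.
Moreover, there is $c_d>0$ such that $\Pp(T\le t)\ge c_dt$ for $0\le t\le1$.
\end{theorem}

To identify the type of explosion we use the following fact:
\begin{equation}\label{eq:theta}
 \text{critical site percolation on $\Z^d$, $d\ge2$, has almost surely no
 infinite cluster.}
\end{equation}
This is classical for $d=2$. For $d\ge3$ it was obtained in 2026, following
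the reduction of Kozma and Nitzan \cite{KN} and the proof for bond percolation
\cite{Leder}. See the formal proof \cite{BR} for all $d\ge3$, the preprint
\cite{OpenAI} for $d=3$, and also \cite{Jorritsma}. We use \eqref{eq:theta}
only in the next statement, which is the conjecture of \cite{PWZ}.

\begin{corollary}\label{cor:accumulation}
Let $d\ge2$ and $\lambda=\lambda_c(d)$. Then $T<\infty$ and $T_I=\infty$
almost surely.
\end{corollary}

The proof of Theorem \ref{thm:critical} requires a lower bound on the speed
towards an arbitrary point, which is also informative below $\lambda_c$. Let
$\pi_d$ be the return probability of simple random walk on $\Z^d$, let $R_d$
be the effective resistance between $e_1$ and $-e_1$ with unit edge
resistances, and put
\[
 \lambda_d^*=\Bigl(\frac1{R_d}+\frac1{2\pi_d}\Bigr)^{-1}.
\]

\begin{theorem}\label{thm:linear}
For every $d\ge2$, $\lambda_d^*<\lambda_c(d)$. If
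$\lambda_d^*<\lambda<\lambda_c(d)$, there is a deterministic $v>0$ such that,
almost surely for all large $t$,
\[
 \max_{|x|\le vt}\delta_t(x)\le(\log t)^{17}.
\]
\end{theorem}

Since $\lambda_2^*<0.54$, this strengthens \cite[Theorem 2]{PWZ}, which gives
linear growth of the four extreme coordinates for $2/3<\lambda<\lambda_c(2)$.
We do not lower the threshold $a_d$ obtained for the extreme coordinates in
\cite[Corollary 5]{PWZ}.

\subsection{Open problems}
\begin{enumerate}
\item Our proof gives no bound on the tail of $T$ at $\lambda_c$. Is
$\Ee T<\infty$?
\item Does Theorem \ref{thm:linear} hold for all $0<\lambda<\lambda_c(d)$?
This would imply the linear growth conjecture of \cite{PWZ}, which we do not
settle.
\end{enumerate}

\subsection{Related work}

For critical first-passage percolation on $\Z^2$, Damron, Lam and Wang
\cite{DLW} determined when the passage time to infinity is finite. Junge
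\cite{Junge} used their criterion to prove explosion of a planar frog model in
which whole critical clusters are activated. We also compare with
first-passage percolation. Here no direct domination is available, since the
aggregate removes particles from the clusters it will need later.

Several ingredients adapt known ideas. Lemma \ref{lem:fpp} is the sharpness
argument of Duminil-Copin and Tassion \cite{DT}, run in passage time instead
of in $p$. Lemma \ref{lem:pivotal} bounds pivotal probabilities by the
fluctuations of an exploration, an idea of Aizenman, Kesten and Newman
\cite{AKN}; see also \cite{OS}. The reflection step in Lemma
\ref{lem:percolation} appears in \cite{Cerf}. The amplification of history
profiles in Section \ref{sec:speed} is due to Sly \cite{Sly}, and was applied
to the extreme coordinates of PMDLA in \cite{PWZ}.

\subsection{Sketch of the proof ideas}

\emph{A passage time.}
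Give weight zero to occupied sites and exponential weights to the others. At
$p_c$, the passage time from the origin to the outside of any box is dominated
by an exponential variable. We follow the passage time from the aggregate to
the outside of a large box. Entrances decrease it, while depletion of the
particle field increases it, and both occur at rate of order one per boundary
site. However, if $n$ boundary sites would be useful as entrances, only about
$\sqrt n$ nearby sites are pivotal. Thus entrances dominate, and the explosion
probability is at least a constant times the probability that the passage time
is small at some moment.

\emph{Almost-sure explosion.}
This estimate cannot simply be restarted at a late time, because a cheap path
may have to cross the heavily depleted region around the old aggregate. We
instead explore the cheap paths from the outside, obtaining a set $\Rcal$ far
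from the aggregate. We then show that, with probability bounded below, the
aggregate touches $\Rcal$ before the total depletion on $\Rcal$ becomes large.
As the shape of $\Rcal$ is unknown, we need positive speed in every direction.
We obtain it from a lower bound on a Dirichlet energy.

\subsection{Paper organization}
Section \ref{sec:prelim} collects density, percolation and random walk
estimates. Sections \ref{sec:speed} and \ref{sec:threshold} prove Theorem
\ref{thm:linear}. Section \ref{sec:critical} proves Theorem
\ref{thm:critical} and Corollary \ref{cor:accumulation}.

\section{Preliminaries}\label{sec:prelim}

Under $\Pp_x$, $X$ is an independent walk started at $x$, with rate $1/2$ per
oriented edge. The constants $c,C>0$ may change from line to line. They depend
only on $d$ and $\lambda$ unless stated otherwise.

\subsection{Kurtz density and a construction from labels}

Let $(\Gcal_t)$ be the filtration of the aggregate. We use the following
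result of \cite[Lemma 2.1, Remark 2 and Section 7.1]{PWZ}, which goes back to
Kurtz (see \cite{KS}).

\begin{lemma}\label{lem:density}
On $\{t<T\}$ and given $\Gcal_t$, the free particle counts are independent
Poisson variables with means
\begin{equation}\label{eq:u}
 u_t(x)=\lambda\Pp_x(X_r\notin K_{t-r}\text{ for all }0\le r\le t).
\end{equation}
Entrances at $z\in\partial^o\Ecal_{t-}$ have intensity $\rho_{t-}(z)$, where
$\rho_t(z)=\frac12\sum_{y\sim z}u_t(y)$. Given an entrance at time $t$, the
other particles have independent Poisson counts with means $u_{t-}(x)$.
\end{lemma}

The lemma specifies the conditional rate and law of the updates, so the
aggregate can be realized as follows. Take independent uniform labels
$U_x\in[0,1]$. Form $\Ecal_0$ using $\{x:U_x\le1-e^{-\lambda}\}$ as the
occupied set. By thinning independent Poisson clocks, let each
$z\in\partial^o\Ecal_{t-}$ ring at rate $\rho_{t-}(z)$. When $z$ rings, add
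$z$ and the adjacent components of
\[
 \{x\notin K_{t-}:U_x\le1-e^{-u_{t-}(x)}\}.
\]
An update examines only labels in $K_t\setminus K_{t-}$. Hence, given
$\Gcal_t$, the labels outside $K_t$ are independent and uniform. We use this
realization throughout. We also fix independent $\Exp(1)$ variables $\xi_x$,
which play no part in the growth.

\subsection{Percolation estimates}

For finite $S\ni0$, let $\varphi(S)$ be the expected number of
$z\in\partial^oS$ having a neighbor joined to $0$ by an open path in $S$, in
site percolation at $p_c$.

\begin{lemma}\label{lem:percolation}
For every finite $S\ni0$, $\varphi(S)\ge1$. For every $n\ge1$,
\[
 \Pp_{p_c}(0\leftrightarrow2ne_1\text{ in }\Lambda_{3n})\ge cn^{-2d}.
\]
\end{lemma}

\begin{proof}
The first assertion is standard \cite{DT}. If it failed, it would also fail at
some $p>p_c$. Splitting open paths at their first exit from $S$ and iterating
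the BK inequality \cite{Grimmett} would then give exponential decay of
connection probabilities at $p$, which is impossible.

Taking $S=\Lambda_n$ and using symmetry, we find $y$ with $y_1=n$ and
$\Pp_{p_c}(0\leftrightarrow y\text{ in }\Lambda_n)\ge cn^{1-d}$. Reflect this
event in $\{x_1=n\}$ and apply Harris's inequality.
\end{proof}

Suppose $0<m\le q(x)\le p_c$ on a finite set $S$. Given the set of $x\in S$
with $U_x\le p_c$, the probability that all these sites satisfy $U_x\le q(x)$
is at least
\begin{equation}\label{eq:thinning}
 \prod_{x\in S}\frac{q(x)}{p_c}\ge
 \exp\Bigl\{-\frac1m\sum_{x\in S}(p_c-q(x))\Bigr\}.
\end{equation}

Next consider independent site percolation on a set $D$, and a set of
\emph{sources} $\Sigma\subset D$. Give $x\in D$ the weight $W_x=0$ if it is
open and $W_x=\xi_x$ otherwise. For $x\in\Z^d$, put
\begin{equation}\label{eq:b}
 b_x=\inf\{W_{x_1}+\dots+W_{x_n}:\ n\ge0,\ x=x_0\sim\dots\sim x_n\in\Sigma,\
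 x_1,\dots,x_n\in D\}.
\end{equation}
Note that $b_x$ does not depend on $W_x$. For finite $D$, the
\emph{exploration from $\Sigma$} reveals the state of $x\in D$ at time $b_x$
and \emph{invades} $x$ at time $b_x+W_x$. A site is thus revealed as soon as
one of its neighbors is invaded. Given the exploration up to time $s$, the
unrevealed sites have their original law, and the revealed sites that are not
yet invaded have independent $\Exp(1)$ residual times.

\begin{lemma}\label{lem:fpp}
Let $D=\Lambda_N\cup\partial^o\Lambda_N$ and $\Sigma=\partial^o\Lambda_N$,
with percolation parameter $p_c$. Then $\Pp(b_0>s)\le e^{-s}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Let $S\subset\Lambda_N$ be the unrevealed set at some time, and suppose
$0\in S$. Every $z\in\partial^oS$ is revealed and not invaded, so it is
invaded at rate one. Its invasion reveals $0$ if a neighbor of $z$ is joined
to $0$ by an open path in $S$. Thus $0$ is revealed at conditional rate at
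least $\varphi(S)\ge1$.
\end{proof}

\subsection{Random walk estimates}

Doob's inequality gives
$\Pp_0(\max_{r\le t}|X_r|\ge b)\le Ce^{-c\min\{b^2/t,b\}}$. Applying this on
$[0,n]$ and on the subsequent dyadic intervals, we get
\begin{equation}\label{eq:walk}
 \Pp_0\bigl(|X_r|\ge\eta\max\{r,n\}^{2/3}\text{ for some }r\ge0\bigr)
 \le C_\eta e^{-c_\eta n^{1/3}},\qquad\eta>0,\ n\ge1.
\end{equation}
For a unit vector $\nu$, the martingale $X_r\cdot\nu$ has variance rate one
and jumps of size at most one. By optional stopping, a translate of it started
at $a\in(0,b)$ satisfies
\begin{equation}\label{eq:ruin}
 \Ee[\text{exit time of }(0,b)]\le(a+1)(b+1),\qquad
 \Pp(\text{exit at the top})\le\frac{a+1}{b+1}.
\end{equation}

Write $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$ and
$\Dcal(f)=\sum_{\{x,y\}}(f(x)-f(y))^2$, the latter sum being over edges. For
finitely supported $\phi$ and any $w$, summation by parts gives
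\begin{equation}\label{eq:parts}
 \Dcal(\phi w)=\sum_x\phi(x)^2w(x)(-\Delta w(x))
 +\sum_{\{x,y\}}w(x)w(y)(\phi(x)-\phi(y))^2.
\end{equation}
For $d\ge3$, let $G$ be the Green function of discrete-time simple random
walk, so that $\pi_d=G(e_1)/G(0)=1-1/G(0)$.

\begin{lemma}\label{lem:energy}
Let $\nu$ be a unit vector. If $f$ has finite support and
$f(y)=(y\cdot\nu)_+$ for $|y|\le1$, then $\Dcal(f)\ge1/\lambda_d^*$.
\end{lemma}

\begin{proof}
Let $f_o$ and $f_e$ be the odd and even parts of $f$ under $y\mapsto-y$. Then
$\Dcal(f)=\Dcal(f_o)+\Dcal(f_e)$.

The unit currents from $e_i$ to $-e_i$, $1\le i\le d$, have energy $R_d$. They
are orthogonal, since reflecting the $i$th coordinate reverses the $i$th
current and preserves the others. As $f_o(e_i)-f_o(-e_i)=\nu_i$, Bessel's
inequality gives $\Dcal(f_o)\ge1/R_d$.

Next, $f_e(0)=0$ and $\sum_{|y|=1}f_e(y)^2=1/2$. For $d=2$ the edges at the
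origin give $\Dcal(f_e)\ge1/2=1/(2\pi_2)$. For $d\ge3$, apply \eqref{eq:parts}
with $w=G\one_{\{y\ne0\}}$ and $\phi w=f_e$. The ratio $-\Delta w/w$ equals
$1/\pi_d$ when $|y|=1$ and vanishes when $|y|>1$. Hence
$\Dcal(f_e)\ge1/(2\pi_d)$.
\end{proof}

\section{Speed towards a point and the linear lower bound}\label{sec:speed}

In this section $\lambda>\lambda_d^*$, and $\kappa\in(1,2]$ satisfies
$\kappa^2<\lambda/\lambda_d^*$. Fix a site $x$ and write
$\delta_t=\delta_t(x)$. All constants are uniform in $x$. For $\alpha>0$
define the profile and the lag
\[
 g_\alpha(r)=\min\{\alpha r,r^{2/3}\},\qquad
 \ell_\alpha(t)=\sup_{0\le r\le t}\bigl[g_\alpha(r)-(\delta_{t-r}-\delta_t)\bigr].
\]
The lag is nondecreasing in $\alpha$. Since $g_\alpha$ is $\alpha$-Lipschitz,
for $a\le t$ we have
\begin{equation}\label{eq:lag}
 \ell_\alpha(t)\le\max\Bigl\{\ell_\alpha(a)+\alpha(t-a)-(\delta_a-\delta_t),\
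 \sup_{a\le s\le t}\bigl[\alpha(t-s)-(\delta_s-\delta_t)\bigr]\Bigr\}.
\end{equation}
In particular, $\ell_\alpha(t)\le\ell_\alpha(a)+\alpha(t-a)$.

\subsection{Forward increments}

An entrance at $z$ decreases $\delta_t$ by at least
$(\delta_t-|z-x|)_+\in[0,1]$. For $t<T$, put
\[
 v_t=\sum_{z\in\partial^o\Ecal_t}\rho_t(z)(\delta_t-|z-x|)_+.
\]

\begin{lemma}\label{lem:speed}
There is $\alpha_0>0$ such that, for $\alpha\le\alpha_0$, the conditions
$\delta_t\ge\alpha^{-4}$ and $\ell_\alpha(t)\le3\alpha^{-1/2}$ imply
$v_t\ge\kappa^2\alpha$.
\end{lemma}

\begin{proof}
The statement is deterministic. Suppose it fails along a sequence of
histories, sites and times with $\alpha\to0$. Translate so that $0$ is a point
of $\Ecal_t$ nearest to $x$, and put $\nu_\alpha=x/|x|$. Along a subsequence,
$\nu_\alpha\to\nu$ and $K_t$ converges locally to a set $K$. With
$h(y)=y\cdot\nu$, we have $\delta_t-|y-x|\to h(y)$ for every $y$, and
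$\{|y|\le1\}\subset K\subset\{h\le1\}$.

\smallskip\noindent\emph{Staying ahead of the aggregate.}
Fix $y$ with $h(y)>2$. We claim that
\begin{equation}\label{eq:ahead}
 \Pp_y(X_r\notin K_{t-r}\text{ for all }r\le t)\ge2\alpha(h(y)-2)-o(\alpha).
\end{equation}
Put $S_r=X_r\cdot\nu_\alpha-2$, $r_1=3\alpha^{-3/2}$ and
$\zeta=\inf\{r:S_r\le0\}$. Let $\vartheta\sim2\alpha$ be the positive solution
of $\cosh\vartheta-1=\vartheta\alpha$. Since
$\sum_i(\cosh(\vartheta\nu_\alpha\cdot e_i)-1)\le\cosh\vartheta-1$, the
process $e^{-\vartheta(S_r+\alpha r)}$ is a supermartingale. Apply its maximal
inequality after time $r_1$, and Dynkin's formula before. For the event
$A=\{S_r>-\alpha(r-r_1)_+\text{ for all }r\}$ this gives
\[
 \Pp_y(A)\ge\Ee_y\bigl[1-e^{-\vartheta S_{r_1\wedge\zeta}}\bigr]
 \ge1-e^{-\vartheta S_0}-\vartheta\alpha\,\Ee_y[r_1\wedge\zeta].
\]
By \eqref{eq:ruin} with $b=\sqrt{r_1}$, the last expectation is
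$O(\alpha^{-3/4})$. So $\Pp_y(A)\ge2\alpha(h(y)-2)-o(\alpha)$.

By \eqref{eq:walk}, we may also require
$|X_r-y|<\frac12\max\{r,\alpha^{-3}\}^{2/3}$ for all $r$, at a cost
$o(\alpha)$. Then, for $r\le\alpha^{-3}\wedge t$,
\[
 |X_r-x|\le\delta_t-X_r\cdot\nu_\alpha+\frac{|X_r|^2}{2\delta_t}
 <\delta_t+\alpha(r-r_1)_+-1\le\delta_{t-r}-1.
\]
For $\alpha^{-3}\le r\le t$, we have
$|X_r-x|\le\delta_t+|y|+\frac12r^{2/3}<\delta_{t-r}-1$. In both cases
$X_r\notin K_{t-r}$, which proves \eqref{eq:ahead}.

\smallskip\noindent\emph{The local density.}
Let $\tau$ be the hitting time of $K\cup\{h\le0\}$, which is almost surely
finite, and put $w(y)=\Ee_y[h(X_\tau)_+]\in[0,1]$. In \eqref{eq:u}, require
the walk to avoid $K_t$ up to a fixed time $r_0$, and use \eqref{eq:ahead} and
$K_{t-r_0-r}\subset K_{t-r}$ afterwards. By Fatou's lemma and optional
stopping, for every $y$,
\[
 \liminf\frac{u_t(y)}{2\alpha\lambda}
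 \ge\Ee_y[h(X_{r_0})-2;\ \tau>r_0]\ge h(y)-w(y)-2\Pp_y(\tau>r_0).
\]
Let $r_0\to\infty$. If $z\in K$ and $h(z)>0$, then eventually
$z\in\partial^o\Ecal_t$. Also $w(z)=h(z)$, so that
$\sum_{y\sim z}(h(y)-w(y))=-\Delta w(z)$. At all other sites $w\Delta w=0$.
Since $u_t\ge0$, Fatou's lemma gives
\begin{equation}\label{eq:fatou}
 \liminf\frac{v_t}\alpha\ge\lambda\sum_z\psi(z),\qquad\psi=w\,(-\Delta w)_+.
\end{equation}

\smallskip\noindent\emph{The energy.}
We show that $\sum_z\psi(z)\ge1/\lambda_d^*$, and may assume that the sum is
finite. Let $\tau'$ be the hitting time of $\{h\le0\}$, where $w$ vanishes. As
$\frac12\Delta(w^2)\ge w\Delta w\ge-\psi$, Dynkin's formula gives
$w(y)^2\le\Ee_y\int_0^{\tau'}\psi(X_r)\,dr$. By symmetry of the killed walk,
\[
 \sum_{|y|\le n}w(y)^2
 \le\sum_z\psi(z)\,\Ee_z\int_0^{\tau'}\one_{\{h(X_r)\le n\}}\,dr=O(n).
\]
For the last bound, use \eqref{eq:ruin} with $b=4n$, recalling that
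$0<h\le1$ on the support of $\psi$. The first exit from $(0,4n)$ takes mean
time $O(n)$ and is at the top with probability $O(1/n)$. After each later
return to $(0,n]$, the exit takes mean time $O(n^2)$ and is at the bottom with
probability at least $1/2$.

Apply \eqref{eq:parts} with $\phi(y)=1\wedge(2-|y|/n)_+$. Its last sum is
$O(1/n)$, so Lemma \ref{lem:energy} gives
$\sum_z\psi(z)\ge1/\lambda_d^*-O(1/n)$. Letting $n\to\infty$ and using
\eqref{eq:fatou}, we get
$\liminf v_t/\alpha\ge\lambda/\lambda_d^*>\kappa^2$, a contradiction.
\end{proof}

Choose $\theta>0$ with $1-e^{-\theta a}\ge\theta a/\kappa$ for $a\in[0,1]$.
Then $\exp\{\theta\delta_t+\theta\kappa^{-1}\int_0^tv_s\,ds\}$, stopped at any
$\tau_N$, is a supermartingale. Hence, for $a\ge0$ and $B>0$,
\begin{equation}\label{eq:concentration}
 \Pp\Bigl(\delta_a-\delta_t\le\kappa^{-1}\int_a^tv_s\,ds-B
 \text{ for some }t\in[a,T)\Bigm|\Gcal_a\Bigr)\le e^{-\theta B}.
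\end{equation}

\subsection{Amplification and good histories}

Call a time $t$ \emph{$\alpha$-good} if $\ell_\alpha(t)\le\alpha^{-1/2}$.

\begin{lemma}\label{lem:boost}
Let $\alpha\le\alpha_0\wedge\frac19$, and let $a\ge0$ and $n\ge\alpha^{-3}$ be
integers. If $a$ is $\alpha$-good then, given $\Gcal_a$, with probability at
least $1-(n+1)e^{-\theta\alpha^{-1/2}/3}$ every $t\in[a+\alpha^{-3},a+n]$ with
$\delta_t\ge\alpha^{-4}$ is $\kappa\alpha$-good.
\end{lemma}

\begin{proof}
Put $B=\alpha^{-1/2}/3$, and discard the events in \eqref{eq:concentration}
for all integer starting times in $[a,a+n]$. Fix $t$ as in the statement. If
$s\le t$ and $\ell_\alpha\le3\alpha^{-1/2}$ on $[a,s]$, then Lemma
\ref{lem:speed} gives
\begin{equation}\label{eq:progress}
 \delta_{s'}-\delta_s\ge\kappa\alpha(s-s')-B-1,\qquad a\le s'\le s.
\end{equation}
By \eqref{eq:lag}, $\ell_\alpha(s)\le2\alpha^{-1/2}$, and therefore
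$\ell_\alpha\le3\alpha^{-1/2}$ on $[a,s+1]$. By induction,
\eqref{eq:progress} holds for $s=t$.

For $r\le t-a$, it follows that
$g_{\kappa\alpha}(r)-(\delta_{t-r}-\delta_t)\le B+1\le(\kappa\alpha)^{-1/2}$.
For $r>t-a\ge\alpha^{-3}$, we have $g_{\kappa\alpha}(r)=g_\alpha(r)$. The same
difference is then at most
$\ell_\alpha(a)+B+1-(\kappa-1)\alpha(t-a)$, which is at most $\alpha^{-1/2}+B+1-(\kappa-1)\alpha^{-2}$.
After decreasing $\alpha_0$ once and for all, this is negative.
\end{proof}

Fix $\alpha_*\le\alpha_0\wedge\frac19$ so small that the errors in Lemma
\ref{lem:boost}, with $n=\lceil\alpha^{-3}\rceil$, sum to at most $1/2$ over
$\alpha=\alpha_*\kappa^{-i}$, $i\ge1$. An \emph{integer} $j\ge0$ is called
\emph{good for $x$} if it is $\alpha_*$-good. Time $0$ is good. If $j$ is good
and $i>j$ is the first integer with $\delta_i\le\delta_j-\alpha_*(i-j)$, then
$i$ is good by \eqref{eq:lag}. Consequently, for integers $i\ge j$,
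\begin{equation}\label{eq:record}
 j\text{ good and no good time in }(j,i]\quad\Longrightarrow\quad
 \delta_i\ge\delta_j-\alpha_*(i-j).
\end{equation}

\begin{lemma}\label{lem:return}
If $j$ is good and $n\le\delta_j$ is a positive integer, then
\[
 \Pp(\text{no good time in }(j,j+n]\mid\Gcal_{j+1})\le Ce^{-cn^{1/16}}.
\]
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Choose
$\alpha=\alpha_*\kappa^{-k}\in[n^{-1/8},2n^{-1/8}]$. On the event in question,
\eqref{eq:record} gives $\delta_{j+n}\ge n/2\ge\alpha^{-4}$. The time $j+1$ is
$\alpha$-good, since $\ell_\alpha(j+1)\le\alpha_*^{-1/2}+1$. By Lemma
\ref{lem:boost}, at a cost $Ce^{-cn^{1/16}}$ we may add the requirement that
all of $[j+1+\alpha^{-3},j+n]$ is $\alpha$-good.

Put $n_0=\sum_{i=1}^k\lceil(\alpha_*\kappa^{-i})^{-3}\rceil\le Cn^{3/8}$.
Starting from an $\alpha$-good integer $a$, apply Lemma \ref{lem:boost}
successively at the levels $\alpha,\kappa\alpha,\dots,\alpha_*/\kappa$. Given
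$\Gcal_a$, the probability that $\delta_{a+n_0}\ge\alpha^{-4}$ and $a+n_0$ is
not good is at most $1/2$. There is room for $cn^{5/8}$ consecutive attempts,
and all of them must fail.
\end{proof}

A good history keeps the density high in a ball around $x$.

\begin{lemma}\label{lem:forward}
Suppose $t<T$ and
$\delta_{t-r}\ge a+g_{\alpha_*}(r)-\alpha_*^{-1/2}-1$ for all $r\le t$. If
$k=a-|y-x|\ge0$, then $\lambda-u_t(y)\le Ce^{-ck^{1/3}}$. If also
$y\notin K_t$, then $u_t(y)\ge c$.
\end{lemma}

\begin{proof}
The event $X_r\in K_{t-r}$ forces
$|X_r-y|\ge k+g_{\alpha_*}(r)-\alpha_*^{-1/2}-2$. For large $k$ the right side
is at least $c\max\{r,k\}^{2/3}$, so the first bound follows from
\eqref{eq:u} and \eqref{eq:walk}. For the second, let the walk stay at $y$
until a large constant time $r_0$. By \eqref{eq:walk}, with conditional
probability at least $1/2$ it then satisfies $|X_r-y|<\frac12r^{2/3}$ for all
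$r\ge r_0$, and so it avoids every $K_{t-r}$.
\end{proof}

\subsection{The linear lower bound}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The first assertion is Lemma \ref{lem:threshold} below. For the second, let
$n$ be large, $|x|\le n$ and $b=\lfloor(\log n)^{17}\rfloor$. Consider the
successive good times $j$ for $x$, as long as $\delta_j>b$. By Lemma
\ref{lem:return}, given $\Gcal_j$, the gap to the next good time exceeds $b$
with probability at most $Ce^{-cb^{1/16}}$, and the gap truncated at $b$ has
mean at most $C$.

If $\delta_j-\delta_{j+1}\le\alpha_*/2$, then $v_t\ge\kappa^2\alpha_*$ on
$[j,j+1]$ by Lemma \ref{lem:speed}. By \eqref{eq:concentration}, this event
has conditional probability at most $e^{-\theta\alpha_*/2}<1$. Apply Azuma's
inequality, over the first $O(n)$ good times, to the number of advances
exceeding $\alpha_*/2$ and to the sum of the truncated gaps. For a large
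constant $C_1$ we obtain
\[
 \Pp(\delta_{C_1n}(x)>b)\le Cne^{-cb^{1/16}}+Ce^{-cn/b^2}.
\]
This decays faster than any power of $n$. A union bound over $x$, the
Borel--Cantelli lemma and monotonicity of $\Ecal_t$ finish the proof.
\end{proof}

\section{Comparison with the percolation threshold}\label{sec:threshold}

We use the following known numerical bounds. The tabulated P\'olya constants
\cite[Section 5.9]{Finch} satisfy
\[
 \pi_3<0.341,\quad\pi_4<0.194,\quad\pi_5<0.136,\quad
 \pi_6<0.105,\quad\pi_7<0.086,\quad\pi_8<0.073.
\]
The value $R_2=2-4/\pi$ is classical. For $d\ge3$, $R_d=(G(0)-G(2e_1))/d$. By
reflection this is twice the constant $a_d$ of \cite{PWZ}, so the table in
\cite[proof of Lemma 7.2]{PWZ} gives $R_3<0.424$.

\begin{lemma}\label{lem:threshold}
For every $d\ge2$, $\lambda_d^*<\lambda_c(d)$.
\end{lemma}

\begin{proof}
For $d=2$, the bound $p_c\ge1/2$ gives
$\lambda_2^*<0.54<\log2\le\lambda_c(2)$. Let $d\ge3$.

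\smallskip\noindent\emph{The percolation threshold.}
In a shortest open path, no step is opposite to either of the two preceding
steps. Such a path has one straight continuation. It has at most $2d-2$ turns
available after going straight, and at most $2d-3$ after a turn. The
corresponding $2\times2$ matrix has largest eigenvalue
$d-1+\sqrt{(d-1)^2+1}$, which is therefore an upper bound for $1/p_c$. Since
$-\log(1-p)\ge p/(1-p/2)$,
\begin{equation}\label{eq:pc}
 \frac1{\lambda_c(d)}\le\frac1{p_c}-\frac12\le2d-\frac52+\frac1{2(d-1)}.
\end{equation}
For $d=3$ the right side is $3.75$, while $1/\lambda_3^*>3.82$.

\smallskip\noindent\emph{The return probability.}
We claim that $\pi_d\le1/(2d-3)$ for $d\ge4$. For $d\le8$ this follows from
the bounds above. Put $G_k=G(e_1+\dots+e_k)$ and $G_0=G(0)$. In terms of
modified Bessel functions,
$G(y)=d\int_0^\infty\prod_ie^{-t}I_{y_i}(t)\,dt$. Tur\'an's inequality
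$I_0I_2\le I_1^2$ therefore gives $G(2e_1)\le G_2$ and $G(2e_1+e_2)\le G_3$.
Harmonicity at $e_1$ and $e_1+e_2$ reads
\[
 2dG_1=G_0+G(2e_1)+(2d-2)G_2,\qquad
 dG_2=G_1+G(2e_1+e_2)+(d-2)G_3.
\]
For $d=8$, the first identity gives $14G_2/G_1\le16-1/\pi_8<7/3$, so
$G_1>6G_2$. The second then gives $G_3\le G_2/3$.

The ratio $G_3/G_2$ is the mean of $I_1/I_0$ under the probability density
proportional to $(e^{-t}I_0)^d(I_1/I_0)^2$. The function
$I_1/I_0=(\log I_0)'$ is increasing and $e^{-t}I_0$ is decreasing, so this
mean decreases with $d$. Thus $G_3\le G_2/3$ for all $d\ge8$. The second
identity now gives $G_2\le3G_1/(2d+1)$, and the first gives
$1/\pi_d\ge2d-(2d-1)G_2/G_1\ge2d-3$. This proves the claim.

Finally, $1/R_d\ge d/G(0)=d(1-\pi_d)$. For $d\ge4$ we obtain
\[
 \frac1{\lambda_d^*}\ge d-\frac d{2d-3}+d-\frac32\ge2d-2.3,
\]
whereas \eqref{eq:pc} gives $1/\lambda_c(d)\le2d-7/3$.
\end{proof}

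\section{Explosion at criticality}\label{sec:critical}

From now on $\lambda=\lambda_c(d)$. By Lemma \ref{lem:threshold}, the lemmas
of Section \ref{sec:speed} apply. Put
\[
 m=1-\exp\{-\lambda e^{-4d}/2\},\qquad\beta=\frac m{4d}.
\]

\subsection{Pivotal sites near a set}

Let $K$ and $D$ be disjoint finite sets, and let $\Sigma\subset D$. Let each
$x\in D$ be open independently with probability $q(x)\in[m,p_c]$, and define
$b$ by \eqref{eq:b}. For $s>0$, put
\begin{equation}\label{eq:Phi}
\begin{aligned}
 \Tcal&=\min_{z\in K}(\xi_z+b_z),&\qquad Y&=\#\{z\in K:b_z\le s\},\\
 \Phi&=\Pp(\Tcal\le s),&\Gamma&=\Ee[Y;\ \Tcal>s].
\end{aligned}
\end{equation}
Integrating over $(\xi_z)_{z\in K}$ gives
$1-\Phi=\Ee\exp\{-\sum_{z\in K}(s-b_z)_+\}$. Thus $\Phi$ is a polynomial in
$q$ and is continuously differentiable in $s>0$, with $\partial_s\Phi=\Gamma$.

For $x\in D$, let $k(x)\in[1,\infty]$ be the least number of steps in a path
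from $x$ to $K$ whose vertices, apart from the last, lie in $D$. The point of
the next estimate is that the coefficient of $\Gamma$ is arbitrarily small.

\begin{lemma}\label{lem:pivotal}
For every $\varepsilon>0$ there is $C_\varepsilon$, depending only on
$\varepsilon$ and $d$, such that
\[
 \sum_{x\in D}\beta^{k(x)}\frac{\partial\Phi}{\partial q(x)}
 \le\varepsilon\Gamma+C_\varepsilon\Phi.
\]
\end{lemma}

\begin{proof}
Let $\omega_x$ be the indicator that $x$ is open. Put $F=\{\Tcal\le s\}$,
$S=\{x\in D:b_x\le s\}$, and
\[
 Q=\sum_{x\in S}\beta^{k(x)},\qquad
 Z=\sum_{x\in S}\beta^{k(x)}(\omega_x-q(x)).
\]
The event $\{x\in S\}$ does not depend on $\omega_x$, and on its complement
$F$ does not depend on $\omega_x$. Hence $\Ee Z=0$ and
\begin{equation}\label{eq:I}
 I:=\sum_{x\in D}\beta^{k(x)}q(x)(1-q(x))\frac{\partial\Phi}{\partial q(x)}
 =\Ee[Z;F]=-\Ee[Z;F^c].
\end{equation}

If $x\in S$ is open and $k(x)<\infty$, its successor $x'$ on a shortest path
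to $K$ has $b_{x'}\le s$. So either $x'\in S$ and $k(x')=k(x)-1$, or $k(x)=1$
and $x'$ is counted by $Y$. Each $x'$ arises at most $2d$ times. Therefore
\[
 mQ+Z\le\sum_{x\in S}\beta^{k(x)}\omega_x\le2d\beta(Q+Y)=\frac m2(Q+Y).
\]
Thus $Q\le Y-2Z/m$, and \eqref{eq:I} gives
\begin{equation}\label{eq:Q}
 \Ee[Q;F^c]\le\Gamma+2I/m.
\end{equation}

Reveal the sites of $S$ one at a time by the exploration from $\Sigma$. Let
$Q_i$ and $Z_i$ be the partial sums, so that $(Z_i)$ is a martingale. Fix
$0<\eta\le m/8$. Let $\iota$ be the first $i$ with $Q_i\ge\eta^{-2}$, or the
end of the exploration if there is none. Since $\Ee Z_\iota=0$ and
$|Z_\iota|\le\eta^{-2}+1$,
\[
 -\Ee[Z_\iota;F^c]=\Ee[Z_\iota;F]\le(\eta^{-2}+1)\Phi.
\]
The $i$th increment of $Z$ lies in an interval of predictable length
$Q_i-Q_{i-1}\le1$. By Hoeffding's lemma, $\exp\{-8\eta(Z_i+\eta Q_i)\}$ is a
supermartingale. The variable $V=(Z_\iota-Z-\eta(Q-Q_\iota))_+$ vanishes
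unless $Q\ge\eta^{-2}$. Conditioning at step $\iota$ and using $a_+\le e^a$,
we get
\[
 8\eta\,\Ee V\le\Pp(Q\ge\eta^{-2})\le\Phi+\eta^2\,\Ee[Q;F^c].
\]
Since $-Z\le-Z_\iota+\eta Q+V$, these bounds and \eqref{eq:Q} yield
\[
 I\le C_\eta\Phi+2\eta\,\Ee[Q;F^c]\le C_\eta\Phi+2\eta\Gamma+I/2.
\]
As $q(x)(1-q(x))\ge m(1-p_c)$, taking $\eta$ small proves the lemma.
\end{proof}

\subsection{An explosion trial}

Put $\bar u_0\equiv\lambda$ and $\bar u_j=u_j$ for integers $j\ge1$. Define
\[
 \Omega_j=\{x:\bar u_j(x)\ge\lambda/2\},\qquad
 D_j(x)=2\,\Ee_x\max_{0\le r\le4}\bigl(\lambda-\bar u_j(X_r)\bigr).
\]
Note that $D_j(x)\le\lambda$ implies $x\in\Omega_j$. For $t\in[j,j+4]$ and
$x\in\Omega_j\setminus K_t$, let $k^j_t(x)$ be the distance $k(x)$ defined
above, with $K=K_t$ and $D=\Omega_j\setminus K_t$. With
$A_0=\lambda d\beta^{-1}e^{4d/\beta}$, set
\[
 q^j_t(x)=\max\Bigl\{m,\ p_c-D_j(x)-A_0\int_j^t\beta^{k^j_s(x)}\,ds\Bigr\}.
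\]
This formula also defines $q^j_t(x)$ at the time when $x$ enters $K_t$.

\begin{lemma}\label{lem:q}
For $t\in[j,j+4]$ and $x\in\Omega_j\setminus K_t$, we have
$1-e^{-u_t(x)}\ge q^j_t(x)$.
\end{lemma}

\begin{proof}
By \eqref{eq:u},
\begin{equation}\label{eq:markov}
 u_t(x)=\Ee_x[\bar u_j(X_{t-j});\ X_r\notin K_{t-r}\text{ for all }r\le t-j].
\end{equation}
The walk that makes no jump gives $u_t(x)\ge\lambda e^{-4d}/2$, and hence the
bound $m$. If the walk leaves $\Omega_j$, then
$2\max_r(\lambda-\bar u_j(X_r))\ge\lambda$. Therefore
\[
 \Ee_x[\bar u_j(X_{t-j});\ X\text{ stays in }\Omega_j\text{ up to time }t-j]
 \ge\lambda-D_j(x).
\]
If such a walk has $X_r\in K_{t-r}$ for some $r\le t-j$, this also happens at
a jump time $r$ preceded by at least $k^j_{t-r}(x)-1$ jumps. The expected
number of such jump times is at most
\[
 d\int_j^t\Pp\bigl(\Pois(4d)\ge k^j_s(x)-1\bigr)\,ds
 \le\frac{A_0}\lambda\int_j^t\beta^{k^j_s(x)}\,ds.
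\]
Finally use $1-e^{-u}\ge p_c-(\lambda-u)$ for $0\le u\le\lambda$.
\end{proof}

Fix $N$, an integer $j\ge0$ and $H\in(0,4]$. For $t\in[j,j+H]$ with
$t<\tau_N$, let $\Tcal_t$ be the passage time in \eqref{eq:Phi} for
\[
 K=K_t,\qquad D=\Omega_j\setminus K_t,\qquad
 \Sigma=\Omega_j\setminus\Lambda_N,
\]
where $x\in D$ is open if $U_x\le q^j_t(x)$. Put $s(t)=m(j+H-t)/8$ and
\[
 F^j_t=\{\tau_N\le t\}\cup\{t<\tau_N,\ \Tcal_t\le s(t)\}.
\]

\begin{lemma}\label{lem:trial}
There is $C$, independent of $N$, $j$ and $H$, such that
\[
 \Pp(F^j_t\text{ holds for some }t\in[j,j+H]\mid\Gcal_j)
 \le C\,\Pp(\tau_N\le j+H\mid\Gcal_j).
\]
\end{lemma}

\begin{proof}
Condition on $\Gcal_j$ throughout, assume $j<\tau_N$, and drop the superscript
$j$. For $t<\tau_N$, let $\Phi_t$ and $\Gamma_t$ be the quantities in
\eqref{eq:Phi} for the data at time $t$ and $s=s(t)$. The labels outside $K_t$
and the variables $\xi$ are independent of the past, so
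$\Phi_t=\Pp(F_t\mid\Gcal_t)$. We count the up-crossings and down-crossings of
$\one_{F_t}$.

\smallskip\noindent\emph{At an update.}
Consider a path from $K_{t-}$ to $\Sigma$ that is admissible just before an
update at time $t<\tau_N$. Its last vertex $y$ in $K_t$ lies in
$\partial^o\Ecal_t$. If $y$ is not its first vertex, then $y$ has just been
examined and found vacant. By Lemma \ref{lem:q}, $U_y>q_t(y)$, so its weight
was already $\xi_y$. The part of the path from $y$ onwards is therefore
admissible after the update, with unchanged weights. Hence $\one_{F_t}$ cannot
decrease at an update.

If the first vertex $z$ of the path is the one that rings, then $y\ne z$. So
a ring at any $z$ with $b_z\le s(t)$ makes $F_t$ hold. Such a $z$ has a
neighbor in $\Omega_j\setminus K_{t-}$, and by Lemma \ref{lem:q} it rings at
rate at least $m/2$. The number $N^+(a)$ of up-crossings in $(a,j+H]$ thus
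satisfies
\begin{equation}\label{eq:up}
 \Ee N^+(a)\ge\frac m2\,\Ee\int_a^{j+H}\one_{\{t<\tau_N\}}\Gamma_t\,dt.
\end{equation}

\smallskip\noindent\emph{Between updates.}
Here $q_t$ and $s(t)$ decrease deterministically, so $\one_{F_t}$ is
nonincreasing. Given the past, the next update time is independent of the
unexamined labels and of $\xi$. The expected number of down-crossings in a
holding interval is therefore the expected decrease of $\Phi_t$ over that
interval. For almost every $t$,
\[
 -\frac{d\Phi_t}{dt}\le\frac m8\Gamma_t
 +A_0\sum_x\beta^{k_t(x)}\frac{\partial\Phi_t}{\partial q(x)}
 \le\frac m4\Gamma_t+C\Phi_t,
\]
by Lemma \ref{lem:pivotal} with $\varepsilon=m/(8A_0)$. That lemma applies
because $\Tcal_t$ depends only on sites of $\Lambda_{N+1}$. We may thus
intersect $D$ with a box large enough to leave $k_t$ unchanged at these sites.

Put $f(t)=\Pp(F_t)$. By \eqref{eq:up}, the expected number of down-crossings
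in $(a,j+H]$ is at most $\frac12\Ee N^+(a)+C\int_a^{j+H}f(t)\,dt$. There are
boundedly many crossings, so taking the difference gives
\[
 f(a)+\tfrac12\Ee N^+(a)\le f(j+H)+C\int_a^{j+H}f(t)\,dt.
\]
Gronwall's inequality gives $f\le Cf(j+H)$ on $[j,j+H]$, and then
$f(j)+\Ee N^+(j)\le Cf(j+H)$. The left side bounds the probability in the
lemma. Since $s(j+H)=0$ and all $\xi_z$ are positive,
$f(j+H)=\Pp(\tau_N\le j+H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}, second assertion]
Take $j=0$ and $H=t$. Then $\Omega_0=\Z^d$ and $q^0_0\equiv p_c$. If
$\tau_N>0$, cut an optimal path in Lemma \ref{lem:fpp} at its last vertex in
$K_0$. That vertex is closed and is not the origin, so $\Tcal_0\le b_0$. Thus
$\Pp(F^0_0)\ge1-e^{-mt/8}$, and Lemma \ref{lem:trial} gives
$\Pp(\tau_N\le t)\ge ct$. Let $N\to\infty$.
\end{proof}

\subsection{Critical contacts}

Fix a deterministic finite nonempty set $\Rcal$. For $L\ge1$, put
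\[
 \sigma=\inf\{t:K_t\cap\Rcal\ne\varnothing\},\qquad
 \sigma_L=\inf\Bigl\{t:\min_{x\in\Rcal}\delta_t(x)\le L\Bigr\}.
\]
Then $\sigma_L\le\sigma\le T$. For $t<\sigma$, let $\gamma_t$ be the
conditional rate of updates after which $K_t$ meets $\Rcal$. At most one such
update occurs up to time $\sigma$, so compensation gives
\begin{equation}\label{eq:hazard}
 \Ee\int_0^\sigma\gamma_t\,dt\le1.
\end{equation}
We will bound the depletion on $\Rcal$ in terms of this integral. This gives
estimates that do not depend on the size of $\Rcal$.

\begin{lemma}\label{lem:rates}
Uniformly in $\Rcal$, for integers $j\ge0$ and times $t<\sigma$,
\begin{align}
 \gamma_t&\ge c\sum_{x\in\Rcal\cap\Omega_j}\beta^{k^j_t(x)}
 &&\text{if }j\le t\le j+4,\label{eq:rate1}\\
 \gamma_t&\ge\sum_{x\in\Rcal}\one_{\{j\text{ good for }x\}}
 e^{-C\log^2(2\delta_j(x))}&&\text{if }j\le t\le j+1.\label{eq:rate2}
\end{align}
\end{lemma}

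\begin{proof}
For \eqref{eq:rate1}, assign each $x$ with $k^j_t(x)<\infty$ to the endpoint
$z\in\partial^o\Ecal_t$ of a shortest path. Let $k_z$ be the least value of
$k^j_t$ among the sites assigned to $z$. Their total contribution to the sum
is at most $\sum_{k\ge k_z}(2d\beta)^k\le2m^{k_z}$. By Lemma \ref{lem:q}, $z$
rings at rate at least $m/2$, and the shortest of the paths is occupied with
probability at least $m^{k_z}$. Summing over $z$ proves \eqref{eq:rate1}.

For \eqref{eq:rate2}, let $j$ be good for $x\in\Rcal$ and put
$\delta=\delta_t(x)>1$. Lemma \ref{lem:forward} applies with $a=\delta$. Call
$\delta-|y-x|$ the \emph{depth} of $y$. Sites of $K_t$ have depth at most one.
Start at a point of $\Ecal_t$ nearest to $x$, and walk to $x$ by unit steps,
always reducing a coordinate of $x-y$ of largest modulus. Each step increases
the depth by at least $1/(2\sqrt d)$. Let $z=z(x)$ be the last vertex of this
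path in $K_t$. Then $z\in\partial^o\Ecal_t$, $|z-x|\le\delta$ and
$\rho_t(z)\ge c$.

We now join a neighbor of $z$ to $x$ by occupied sites. At a point $y$ of
depth $k$, put $n=\lfloor\min\{k,|y-x|\}/(10d)\rfloor$. If $n=0$, take one
unit step as above. The new site is outside $K_t$, so it is occupied with
probability at least $c$. If $n\ge1$, move by $2n$ in the same direction,
which increases the depth by at least $n/\sqrt d$. All sites of
$y+\Lambda_{3n}$ have depth at least $k/2$. On this box, therefore,
$u_t\ge c$ and $\sum(\lambda-u_t)\le Ck^de^{-ck^{1/3}}\le C$. By Lemma
\ref{lem:percolation} and \eqref{eq:thinning}, the two ends of the move are
joined by occupied sites with probability at least $cn^{-2d}$.

Apart from boundedly many unit steps, the depth first grows geometrically and
then the distance to $x$ shrinks geometrically. So $x$ is reached in
$O(\log(2\delta))$ moves. By Harris's inequality and $\delta\le\delta_j(x)$, a
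ring at $z$ absorbs $x$ with probability at least
$P_x=e^{-C\log^2(2\delta_j(x))}$. For each $z$,
\[
 \sum_{x:z(x)=z}P_x\,\delta_j(x)^{-d-1}
 \le\Bigl(\max_{x:z(x)=z}P_x\Bigr)\sum_{x\ne z}|x-z|^{-d-1}
 \le C\max_{x:z(x)=z}P_x.
\]
Summing over $z$ and increasing $C$ proves \eqref{eq:rate2}.
\end{proof}

\begin{lemma}\label{lem:contact}
For every $\varepsilon>0$ there is $L$ such that, for every finite nonempty
$\Rcal$, with probability at least $1-\varepsilon$,
\begin{equation}\label{eq:contact}
 \sigma_L<\infty\quad\text{and}\quad
 \sum_{x\in\Rcal}D_i(x)\le\lambda\text{ for all integers }0\le i<\sigma_L-1.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $j$ is the last good time for $x$ up to an integer $i<T$, and
that $i-j\le\delta_j(x)$. By \eqref{eq:lag} and \eqref{eq:record}, for
$r\le i$,
\[
 \delta_{i-r}(x)\ge\delta_j(x)-2\alpha_*(i-j)+g_{\alpha_*}(r)-\alpha_*^{-1/2}.
\]
So Lemma \ref{lem:forward} applies at time $i$ with $a=\delta_j(x)/2$. A walk
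travels distance $\delta_j(x)/4$ by time $4$ with exponentially small
probability. Hence $D_i(x)\le C_2e^{-c_2\delta_j(x)^{1/3}}$ for some constants
$C_2,c_2$.

Let $B_{x,j}$ be the event that there is no good time for $x$ in
$(j,j+\delta_j(x)]$. Define
\[
 \Xi=\sum_{x\in\Rcal}\ \sum_{j:\,j+1<\sigma_L}\one_{\{j\text{ good for }x\}}
 \bigl(C_2e^{-c_2\delta_j(x)^{1/3}}+2\lambda\one_{B_{x,j}}\bigr).
\]
Since $D_i\le2\lambda$, we have $\sum_{x\in\Rcal}D_i(x)\le\Xi$ whenever
$i+1<\sigma_L$. On $\{\sigma_L=\infty\}$, \eqref{eq:hazard}, \eqref{eq:rate2}
and $\delta_j(x)\le|x|$ show that each $x\in\Rcal$ almost surely has a last
good time, and then $\Xi\ge2\lambda$. Thus $\Xi\le\lambda$ implies
\eqref{eq:contact} almost surely.

Condition the $(x,j)$ term on $\Gcal_{j+1}$ and apply Lemma \ref{lem:return}.
Every term has $\delta_j(x)>L$, so \eqref{eq:rate2} gives
\[
 \Ee\,\Xi\le C\sup_{\delta\ge L}e^{-c\delta^{1/16}+C\log^2(2\delta)}\
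 \Ee\int_0^\sigma\gamma_t\,dt.
\]
By \eqref{eq:hazard}, this tends to zero as $L\to\infty$, uniformly in
$\Rcal$. Markov's inequality completes the proof.
\end{proof}

\subsection{Almost-sure explosion}

\begin{proof}[Proof of Theorem \ref{thm:critical}, first assertion]
Suppose that $\Pp(T=\infty)=5\varepsilon>0$, and take $L$ from Lemma
\ref{lem:contact}. We find $c>0$ such that $\Pp(t_0<T<\infty)\ge c$ for every
$t_0\ge1$, which is impossible. In this proof constants may depend on
$\varepsilon$ and $L$, but not on $t_0$, $n$, $t_1$, $N$ or $\Rcal$.

Given $t_0$, choose $n$ such that
$\Pp(\Ecal_{t_0+2}\subset\Lambda_{n-L})\ge4\varepsilon$. Apply Lemma
\ref{lem:contact} to each singleton in the finite set $\partial^o\Lambda_n$.
This gives $t_1<\infty$ with $\Pp(\delta_{t_1}(x)>L)\le2\varepsilon$ for all
$x\in\partial^o\Lambda_n$. Let $N>n$.

\smallskip\noindent\emph{Touching a deterministic set.}
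Let $\Rcal$ be a finite set with
\begin{equation}\label{eq:admissible}
 \Rcal\cap\Lambda_n=\varnothing,\qquad
 \Rcal\cap\partial^o\Lambda_n\ne\varnothing,\qquad
 \Rcal\supset\partial^o\Lambda_N.
\end{equation}
Then $\sigma\le\tau_N$. Let $\Acal_0\in\Gcal_{\sigma_L}$ be the event that
\eqref{eq:contact} holds and $t_0+2<\sigma_L\le t_1$. Our choices give
$\Pp(\Acal_0)\ge\varepsilon$. On $\Acal_0$, let $J$ be the integer in
$[\sigma_L-2,\sigma_L-1)$. Then $t_0\le J\le t_1$ and $\Rcal\subset\Omega_J$.

On $\Acal_0$, choose $x\in\Rcal$ with $\delta_{\sigma_L}(x)\le L$, and let
$\sigma_L\le t<\sigma\wedge(\sigma_L+1)$. A shortest lattice path from $K_t$
to $x$ has at most $dL$ steps. From any vertex $y\notin K_t$ of this path, the
walk in \eqref{eq:markov} may follow the path and be at $x$ at time
$t-J\in[1,3]$. Hence $u_t(y)\ge c$ along the path, and $\gamma_t\ge c$. It
follows that $\Pp(\Acal_0,\ \sigma\le\sigma_L+1)\ge c$. By \eqref{eq:hazard},
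for a large constant $M$ the event
\[
 \Acal=\Acal_0\cap\{\sigma\le\sigma_L+1\}\cap
 \Bigl\{\int_0^\sigma\gamma_t\,dt\le M\Bigr\}
\]
has probability at least $c$. On $\Acal$ we have $J<\sigma\le J+3$, and
\eqref{eq:contact} and \eqref{eq:rate1} give
\begin{equation}\label{eq:loss}
 \sum_{x\in\Rcal}\bigl(p_c-q^J_\sigma(x)\bigr)\le\lambda+CM.
\end{equation}

No label in $\Rcal$ is examined before time $\sigma$. Whether an update makes
$K_t$ meet $\Rcal$ is also decided by the labels outside $\Rcal$. Consequently
$\sigma$, $\Acal$, $J$ and $q^J_\sigma$ are functions of the clocks and of the
labels outside $\Rcal$.

\smallskip\noindent\emph{Exploring from the outside.}
Call $x$ \emph{$p_c$-open} if $U_x\le p_c$. Use these states to define $W$ and
$b$ as in \eqref{eq:b}, with
\[
 D=(\Lambda_N\cup\partial^o\Lambda_N)\setminus\Lambda_n,\qquad
 \Sigma=\partial^o\Lambda_N.
\]
Run the exploration up to time $s=m/16$, and let $\Rcal=\{x\in D:b_x\le s\}$
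be the revealed set. Cutting an optimal path in Lemma \ref{lem:fpp} after its
last visit to $\Lambda_n$ shows that \eqref{eq:admissible} holds with
probability at least $1-e^{-s}$.

Condition on such an exploration. The clocks and the labels outside $\Rcal$
keep their original law. The labels of the $p_c$-open sites of $\Rcal$ are
uniform on $[0,p_c]$, and the residual times of the uninvaded sites of $\Rcal$
are $\Exp(1)$. All these variables are independent. By the preceding step,
$\Acal$ has conditional probability at least $c$. Given also the clocks and
the labels outside $\Rcal$, on $\Acal$, \eqref{eq:thinning} and
\eqref{eq:loss} show that with probability at least $c$,
\begin{equation}\label{eq:survive}
 U_x\le q^J_\sigma(x)\quad\text{for every $p_c$-open }x\in\Rcal.
\end{equation}
Let $x_0$ be the lexicographically first site of $K_\sigma\cap\Rcal$. Given
the exploration, it is a function of the labels and clocks. Using its residual
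time, we get $b_{x_0}+W_{x_0}\le2s$ with further conditional probability at
least $1-e^{-s}$.

\smallskip\noindent\emph{Applying the trial.}
All these events occur together with probability at least $c$. We claim that
they imply $F^J_\sigma$, defined with $H=4$. This is clear if $\sigma=\tau_N$.
Otherwise take an optimal path from $x_0$ to $\partial^o\Lambda_N$. It lies in
$\Rcal\subset\Omega_J$ and has total weight at most $2s$. By
\eqref{eq:survive}, each of its sites $x$ is $p_c$-open exactly when
$U_x\le q^J_\sigma(x)$. Its last vertex $y$ in $K_\sigma$ was found vacant at
time $\sigma$, so Lemma \ref{lem:q} gives $U_y>q^J_\sigma(y)$ and $W_y=\xi_y$.
The part of the path from $y$ onwards shows that
$\Tcal_\sigma\le2s=m/8\le s(\sigma)$. This proves the claim.

Since $J<\tau_N$, a union bound over the value of $J$ and Lemma
\ref{lem:trial} give
\begin{align*}
 c&\le\sum_{t_0\le j\le t_1}
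 \Pp\bigl(j<\tau_N,\ F^j_t\text{ holds for some }t\in[j,j+4]\bigr)\\
 &\le C\sum_{t_0\le j\le t_1}\Pp(j<\tau_N\le j+4)
 \le4C\,\Pp(t_0<\tau_N\le t_1+4).
\end{align*}
The time $t_1$ does not depend on $N$. Letting $N\to\infty$ yields
$\Pp(t_0<T\le t_1+4)\ge c$ for every $t_0$, the required contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:accumulation}]
We argue as in \cite[Lemma 6.1]{PWZ}. Since $u_t\le\lambda_c(d)$, the initial
aggregate and each added component lie in the union of one site and at most
$2d$ clusters of $\{x:U_x\le p_c\}$. By \eqref{eq:theta} all these clusters
are almost surely finite, so $T_I=\infty$. Theorem \ref{thm:critical} gives
$T<\infty$.
\end{proof}

\end{document}
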